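\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\N{\mathcal N}
\def\W{\mathcal W}
\def\V{\mathcal V}
\def\Pp{\mathcal P}
\def\lf{\mathfrak l}
\def\df{\mathfrak d}
\def\one{\mathbf 1}
\def\ep{\varepsilon}
\def\vp{\varphi}
\def\la{\lambda}

\begin{document}

\title{Existence, uniqueness, and the singular critical point $0$ for two-way diffusion equations with arbitrary indefinite weights}
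\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Half-range problems for the equation $ru_t+\ell u=0$ are solved in the class of finite energy solutions. Here $\ell$ is a nonnegative second order elliptic expression in any dimension, and no conditions are imposed on the sign changes of $r$ or on the critical points of $r^{-1}\ell$. The half-space problem always has a solution. It has more than one exactly when $\ell$ has a ground state whose generalized flux is finite and negative. For Sturm--Liouville expressions this criterion is written in terms of the coefficients. As an application, a $J$-positive Sturm--Liouville operator is found for which half-range completeness fails.
\end{abstract}

MSC-classes: 35K70, 34B24, 47B50 (Primary) 35Q84, 34L10 (Secondary)

\section{Introduction}

Let $\Omega\subset\R^d$ be a domain and let $\ell=-\dv p\nabla+q$. The real symmetric matrix $p$ is measurable, locally bounded, and locally uniformly positive. The potential $q$ and the weight $r\not\equiv0$ are real and belong to $L^{d_0}_{\loc}(\Omega)$, where $d_0\ge1$ and $d_0>d/2$. For $d=1$ it is enough that $p>0$ and $1/p,q,r\in L^1_{\loc}$, since a change of variable gives $p\equiv1$. Throughout the paper we assume that
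\begin{equation}\label{e l}
\lf[f]:=\int_\Omega (p\nabla f\cdot\nabla f+qf^2)\,dx\ge0\quad\text{for all compactly supported } f\in H^1(\Omega).
\end{equation}
Put $H=L^2(\Omega,|r|dx)$. Let $P_\pm$ be the multiplication by the indicator of $\{\pm r>0\}$, and let $H_\pm=P_\pm H$, $J=P_+-P_-$. We study the two-way diffusion equation
\begin{equation}\label{e eq}
r(x)\,u_t+\ell u=0,\qquad 0<t<\tau\le\infty,
\end{equation}
with the half-range boundary conditions
\begin{equation}\label{e bc}
P_+u(0)=\vp_+\in H_+,\qquad P_-u(\tau)=\vp_-\in H_- .
\end{equation}
The second condition is omitted in the \emph{half-space problem} $\tau=\infty$. In kinetic theory, $t$ is the distance to a wall, $x$ is the velocity, and \eqref{e bc} prescribes the incoming particles.

The theory of this problem was developed by Baouendi and Grisvard \cite{BG}, Beals \cite{Be}, Pyatkov, and others, see \cite{GMP,PA,C}. Its general results rest on spectral properties of the $J$-nonnegative operator $A=r^{-1}\ell$. If $0$ is an isolated eigenvalue, the number of free parameters in the half-space problem is determined by the signature of the flux form $[f,g]=\int rfg\,dx$ on $\ker A$ (see \cite{GMP}, and \cite{CGS,Ber} for the Boltzmann equation). Without a spectral gap, Karabash \cite{K08} proved unique solvability when $\ker A=\{0\}$ and $A$ is similar to a self-adjoint operator. Kostenko \cite{Ko} verified the latter hypothesis for wide classes of coefficients.

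Similarity requires that neither $0$ nor $\infty$ is a singular critical point of $A$. Both points can be singular, see \cite{Vo} for $\infty$ and \cite{KK}, \cite[Section 5]{K09} for $0$. In \cite[Section 4.2]{K09}, Karabash pointed out that an existence and uniqueness theory is lacking when $0$ is singular.

In this paper such a theory is given for all equations \eqref{e eq} that satisfy \eqref{e l}. We do not assume regularity of the critical points, non-emptiness of the resolvent set, or any structure of the sets $\{\pm r>0\}$. Solutions are sought in the class $\int_0^\tau\lf[u]\,dt<\infty$, which contains the strong solutions of \cite{K08}.

In Section \ref{s fin}, a chain rule valid up to the boundary is proved. It yields unique solvability for $\tau<\infty$. The main result, Theorem \ref{t main}, is in Section \ref{s half}. The half-space problem is always solvable, and the solution is unique with one exception. The exception occurs when $\ell$ is critical and a spectral measure $d\Sigma$ attached to its ground state $h$ has a finite and negative first moment $\varkappa$. Then there is exactly one free parameter, the limit of the solution at infinity. If $h\in H$, then $\varkappa=[h,h]$. But $\varkappa$ may also be finite when $h\notin H$, and then the free parameter does not come from an eigenvector.

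In Section \ref{s SL}, the criterion is made explicit for $d=1$. It becomes a Dini condition on the mean oscillation of a primitive of $rh^2$. Section \ref{s sing} is devoted to the singular critical point $0$. For the operators of \cite[Theorem 5.3]{K09} the half-space problem turns out to be uniquely solvable. On the other hand, we give an operator with $|r|=1$, a smooth decaying potential, and $\ker A=\{0\}$, for which both uniqueness and half-range completeness fail.

\medskip
\textbf{Notation.} Functions are real, except when spectral theory is used. $H^1_c$ is the set of compactly supported functions in $H^1(\Omega)$. We write $\Gamma(f,g)=p\nabla f\cdot\nabla g$, $\Gamma(f)=\Gamma(f,f)$, and $f^+=\max(f,0)$. The notation $[f,g]=\int rfg\,dx$ is used whenever the integral converges absolutely. The indicator of a set $I$ is $\one_I$. If $\tau=\infty$, all terms that refer to the endpoint $\tau$ are omitted.

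\section{Finite energy solutions and the problem on a finite interval}\label{s fin}

\subsection{Preliminaries; the class of solutions}

Fix a ball $B\Subset\Omega$. The \emph{energy space} $\F$ is the completion of $H^1_c$ in the norm
\[
\|f\|^2=\lf[f]+\int_Bf^2dx .
\]
Its scalar product is denoted by $(\cdot,\cdot)$, and $\lf$ extends to $\F$ by continuity. The standard facts about $\F$ that we use are collected in the Appendix. In particular, $\F\subset H^1_{\loc}\subset L^2_{\loc}(|r|dx)$, and the equation $\ell h=0$ has a positive solution. We normalize it by $\int_Bh^2dx=1$. The form $\lf$ is called \emph{subcritical} if $\|f\|^2\le C\lf[f]$ on $\F$, and \emph{critical} otherwise. In the critical case $h$ is unique, belongs to $\F$, and is called the \emph{ground state}.

\begin{defn}\label{d sol}
A function $u$ is a (finite energy) \emph{solution} of \eqref{e eq} with the \emph{traces} $u_0,u_\tau\in H$ if $u\in L^2(0,T;\F)$ for all finite $T\le\tau$,
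\[
\E(u):=\int_0^\tau\lf[u(t)]\,dt<\infty,
\]
and, for all $v=\theta(t)\phi(x)$ with $\theta\in C_c^\infty(\R)$ and $\phi\in H^1_c$,
\begin{equation}\label{e weak}
\int_0^\tau\bigl(\lf[u,v]-[u,v_t]\bigr)dt=[u_0,v(0)]-[u_\tau,v(\tau)] .
\end{equation}
Conditions \eqref{e bc} mean that $P_+u_0=\vp_+$ and $P_-u_\tau=\vp_-$.
\end{defn}

The traces are determined by $u$. The choice of $\F$ corresponds to the Friedrichs realization of $\ell$. For $d=1$, a Neumann or Robin condition at a regular endpoint is obtained by attaching a half-line on which $r=0$, $p=1$, and $q$ is a suitable compactly supported function.

\begin{thm}\label{t fin}
Let $\tau<\infty$. For all $\vp_\pm\in H_\pm$, problem \eqref{e eq}, \eqref{e bc} has exactly one solution, and
\begin{equation}\label{e energy}
2\E(u)+\|P_-u_0\|_H^2+\|P_+u_\tau\|_H^2=\|\vp_+\|_H^2+\|\vp_-\|_H^2 .
\end{equation}
\end{thm}

The theorem is proved at the end of this section, after several statements that are needed for $\tau=\infty$ as well.

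The substitution $u\mapsto u/h$ replaces $(p,q,r)$ by $(h^2p,0,h^2r)$. Unless stated otherwise, \emph{all proofs and auxiliary statements refer to the transformed equation}. Thus
\[
q=0,\quad h=1,\quad \|f\|^2=\int\Gamma(f)\,dx+\int Wf^2dx,\quad \int W\,dx=1,
\]
where $W\ge0$ is bounded and has compact support. Fix $\eta\in C_c^\infty(\Omega)$ with $\int r\eta\,dx=1$. By the Poincar\'e inequality,
\begin{equation}\label{e poinc}
\int W\bigl(f-[f,\eta]\bigr)^2dx\le C\lf[f],\qquad \|f\|^2\le C\bigl(\lf[f]+[f,\eta]^2\bigr).
\end{equation}

\subsection{Existence}

A solution \emph{with a source} $f$ is defined by adding $\int_0^\tau(f,v)\,dt$ to the right side of \eqref{e weak}.

\begin{lem}\label{l ex}
Let $\tau\le\infty$, $\vp_\pm\in H_\pm$, and $f\in L^2(0,\tau;\F)$. In the critical case assume that $(f(t),1)=0$ for a.e.\ $t$. Then there is a solution with the source $f$ that satisfies \eqref{e bc} and
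\begin{equation}\label{e ineq}
2\E(u)\le[u_0,u_0]-[u_\tau,u_\tau]+2\int_0^\tau(f,u)\,dt .
\end{equation}
If $f=0$ and $|\vp_\pm|\le M$, this solution satisfies $|u|\le M$.
\end{lem}

\begin{proof}
We use elliptic regularization, as is customary for \eqref{e eq}. Let $\V=L^2(0,\tau;\F)\cap H^1(0,\tau;H)$. For $\ep>0$, the Lax--Milgram lemma gives $u=u^\ep\in\V$ such that
\begin{multline}\label{e reg}
\ep(u,v)_\V+\int_0^\tau\bigl(\lf[u,v]+[u_t,v]\bigr)dt+(P_+u(0)-\vp_+,v(0))_H\\
+(P_-u(\tau)-\vp_-,v(\tau))_H=\int_0^\tau(f,v)\,dt,\qquad v\in\V .
\end{multline}
Indeed, the bilinear part equals $\ep\|u\|_\V^2+\E(u)+\frac12\|u(0)\|_H^2+\frac12\|u(\tau)\|_H^2$ for $v=u$. The same choice of $v$ gives
\begin{multline}\label{e reg2}
2\ep\|u\|_\V^2+2\E(u)+\|u(0)-\vp_+\|_H^2+\|u(\tau)-\vp_-\|_H^2\\
=\|\vp_+\|_H^2+\|\vp_-\|_H^2+2\int_0^\tau(f,u)\,dt .
\end{multline}
By the assumption on $f$ and \eqref{e poinc}, $|(f,u)|\le C\|f\|\,\lf[u]^{1/2}$. So the left side of \eqref{e reg2} is bounded as $\ep\to0$.

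Integration by parts turns \eqref{e reg} into \eqref{e weak} with the source $f$, the traces $\vp_++P_-u^\ep(0)$ and $\vp_-+P_+u^\ep(\tau)$, and an error $O(\sqrt\ep\,\|v\|_\V)$. Take there $v=\theta(t)\eta$, where $\theta\in H^1$ vanishes for $t\ge T$. This shows that $[u^\ep,\eta]$ is bounded in $L^2(0,T)$. By \eqref{e poinc}, $u^\ep$ is bounded in $L^2(0,T;\F)$. A weak limit point is the required solution, and \eqref{e ineq} follows from \eqref{e reg2}.

If $f=0$ and $|\vp_\pm|\le M$, the left side of \eqref{e reg} with $v=(u-M)^+$ is at least $\ep\|v\|_\V^2$. Hence $u^\ep\le M$, and similarly $u^\ep\ge-M$.
\end{proof}

\subsection{The chain rule up to the boundary}

Let $G\Subset\Omega$ be a domain containing $B$. Equip $V=H^1_0(G)$ with the scalar product $\lf$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\R_+;V)$. Put $H_G=L^2(G,|r|dx)$. Denote by $\W$ the set of $w\in L^2(\R_+;V)$ for which there are $Dw\in L^2(\R_+;V)$ and $w_0\in H_G$ such that
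\[
\langle Dw,v\rangle+\int_0^\infty[w,v_t]\,dt=-[w_0,v(0)],\qquad v\in H^1(\R_+;V).
\]
This is a Hilbert space with the squared norm $\langle w,w\rangle+\langle Dw,Dw\rangle+\|w_0\|_{H_G}^2$.

\begin{prop}\label{p dense}
$H^1(\R_+;V)$ is dense in $\W$.
\end{prop}

\begin{proof}
Let $\W_0$ be its closure. By continuity,
\begin{equation}\label{e green}
\langle Dw,v\rangle+\langle w,Dv\rangle=-[w_0,v_0],\qquad w\in\W,\ v\in\W_0 .
\end{equation}

Every bounded $w\in\W$ belongs to $\W_0$. Indeed, the averages $w^\ep(t)=\ep^{-1}\int_t^{t+\ep}w$ lie in $H^1(\R_+;V)$, and $w^\ep\to w$, $Dw^\ep\to Dw$ in $L^2(\R_+;V)$. The functions $w^\ep(0)$ are bounded in $H_G$, and $[w^\ep(0),\phi]\to[w_0,\phi]$ for $\phi\in V$. So $w^\ep\to w$ weakly in $\W$.

Define $\Lambda_\pm:\W\to L^2(\R_+;V)\oplus P_\pm H_G$ by $\Lambda_\pm w=\{w\pm Dw,\,P_\pm w_0\}$. For $w\in\W_0$, \eqref{e green} gives
\[
2\langle w,w\rangle+\|P_\mp w_0\|_{H_G}^2=\|P_\pm w_0\|_{H_G}^2+2\langle w\pm Dw,w\rangle .
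\]
Hence $\Lambda_\pm$ are bounded below on $\W_0$, and the sets $\Lambda_\pm\W_0$ are closed.

By Lemma \ref{l ex} for the domain $G$ and the preceding observation, $\Lambda_+\W_0$ contains $\{0,\vp\}$ for every bounded $\vp\in P_+H_G$. Further, let $S_G$ be the bounded self-adjoint operator of the form $[\cdot,\cdot]$ in $V$. For $f\in C_c^\infty(\R_+;V)$, the function with the Fourier transform $(1+i\xi S_G)^{-1}\hat f(\xi)$ belongs to $H^1(\R;V)$ and satisfies $w+Dw=f$. Therefore $\Lambda_+$ maps $\W_0$ onto the whole space. Replacing $r$ by $-r$, we get the same for $\Lambda_-$.

It remains to show that $\Lambda_+$ is injective on $\W$. Let $\Lambda_+w=0$, and choose $v\in\W_0$ with $\Lambda_-v=\{w,0\}$. Then $[w_0,v_0]=0$, and \eqref{e green} becomes $\langle w,w\rangle=0$.
\end{proof}

Put $\Pp=r\partial_t-\dv p\nabla$, and let $\delta_{t_0}$ be the Dirac measure in the variable $t$.

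\begin{cor}\label{c chain}
Let $u^1,\dots,u^n$ be solutions on $(0,\tau)$, $\tau\le\infty$, whose traces are only required to lie in $L^2_{\loc}(|r|dx)$. Let $F\in C^2(\R^n)$ have bounded first and second derivatives. Put $\mathbf u=(u^1,\dots,u^n)$, and extend $z=F(\mathbf u)$ by zero to $\R\times\Omega$. Then
\begin{equation}\label{e chain}
\Pp z=rF(\mathbf u_0)\,\delta_0-rF(\mathbf u_\tau)\,\delta_\tau-\one_{(0,\tau)}\sum_{i,j}\partial_i\partial_jF(\mathbf u)\,\Gamma(u^i,u^j).
\end{equation}
This identity may be tested with $\theta(t)\chi(x)$, where $\theta\in C_c^\infty(\R)$ and $\chi\in H^1_c\cap L^\infty$.
\end{cor}

\begin{proof}
Let $v\in C_c^\infty(\R\times\Omega)$. Using a partition of unity and the reflection $t\mapsto\tau-t$, $r\mapsto-r$, we may assume that $\supp v\subset\{t<\tau\}$. Multiply $u^i$ by a smooth cutoff function that equals $1$ near $\supp v$. The products belong to $\W$ for a suitable $G$. Let $w^i$ be their approximations from Proposition \ref{p dense}. For these,
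\[
\sum_i\langle Dw^i,v\,\partial_iF(\mathbf w)\rangle+\int_0^\infty[F(\mathbf w),v_t]\,dt=-[F(\mathbf w(0)),v(0)] .
\]
All terms converge, since $v\,\partial_iF(\mathbf w)\to v\,\partial_iF(\mathbf u)$ in $L^2(\R_+;V)$. By \eqref{e weak}, the limit of the first term is $-\sum_i\int\lf[u^i,v\,\partial_iF(\mathbf u)]\,dt$. This is \eqref{e chain}. The last assertion follows by mollification of $\chi$.
\end{proof}

\subsection{Absence of flux through the boundary of $\Omega$}

\begin{lem}\label{l flux0}
Let $0\le f\in\F$ and $m\in L^1(\Omega)$. Assume that
\[
2\int f\,\Gamma(f,\chi)\,dx=\int m\chi\,dx
\]
for all $\chi\in H^1_c\cap L^\infty$ such that $f$ is bounded on $\{\chi\ne0\}$. Then $\int m\,dx=0$.
\end{lem}

\begin{proof}
Take $\chi=\phi\,(1-kf)^+$ with $\phi\in C_c^\infty$, and let $k\to\infty$. The left side tends to $0$, so $m=0$ a.e.\ on $\{f=0\}$.

Now put $\chi_k=\min\{kf,\,1,\,(2-f/k)^+\}\in\F$. If $\phi_n\in H^1_c$ converge to $\chi_k$ in $\F$, then the admissible functions $\min\{\chi_k,\phi_n^+\}$ converge to $\chi_k$ weakly in $\F$ and vanish on $\{f\ge2k\}$. Hence the identity holds for $\chi_k$, and
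\[
\Bigl|\int m\chi_k\,dx\Bigr|\le4\int_{\{0<f<1/k\}\cup\{f>k\}}\Gamma(f)\,dx\to0 .
\]
Since $\chi_k\to\one_{\{f>0\}}$, the lemma follows.
\end{proof}

\begin{lem}\label{l flux}
Let $y\in L^2(\R;\F)$, and let $\mu$ be a finite signed measure on $\R\times\Omega$ such that the projection of $|\mu|$ to $\Omega$ is absolutely continuous. Assume that $\Pp(y^2)=\mu$ holds for those test functions $\theta\chi$ of Corollary \ref{c chain} for which $y\nabla\chi\in L^2(\R\times\Omega)$. Then $\mu(\R\times\Omega)=0$.
\end{lem}

\begin{proof}
Put $f(x)=\|y(\cdot,x)\|_{L^2(\R)}$. Approximating $y$ by finite sums $\sum\theta_j\phi_j$, we see that $f\in\F$ and $f\nabla f=\int y\nabla y\,dt$. Let $\chi$ be as in Lemma \ref{l flux0} and $\theta(0)=1$. Test with $\theta(t/T)\chi$ and let $T\to\infty$. The term containing $\theta'$ is $O(1/T)$. So Lemma \ref{l flux0} applies, with $m\,dx$ the projection of $\mu$.
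\end{proof}

\begin{prop}\label{p energy}
Let $\tau\le\infty$. A solution $u$ of \eqref{e eq}, \eqref{e bc} that belongs to $L^2(0,\tau;\F)$ satisfies \eqref{e energy}. If $\vp_\pm=0$, then $u=0$.
\end{prop}

\begin{proof}
Apply \eqref{e chain} to functions $F_n$ that equal $s^2$ for $|s|\le n$ and satisfy $0\le F_n''\le2$. By dominated convergence,
\[
\Pp(u^2)=ru_0^2\,\delta_0-ru_\tau^2\,\delta_\tau-2\Gamma(u)
\]
for the test functions of Lemma \ref{l flux}. That lemma gives \eqref{e energy}. If $\vp_\pm=0$, then $\E(u)=0$ and $u_0=0$. Hence $[u(t),\eta]=0$ by \eqref{e weak}, and $u=0$ by \eqref{e poinc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t fin}]
Combine Lemma \ref{l ex} and Proposition \ref{p energy}.
\end{proof}

\begin{rem}
\textbf{(1)} In \cite{BG} and later works, Green's formula is obtained together with an estimate of $\|w_0\|_{H_G}$ by the norms of $w$ and $Dw$. Such an estimate requires conditions on $r$ near its sign changes. In Proposition \ref{p dense} it is replaced by the maximum principle. For trace estimates with several spatial variables, see \cite{NV}.

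\textbf{(2)} Formula \eqref{e chain} is a renormalization property in the sense of DiPerna and Lions. For the kinetic Fokker--Planck equation such formulas up to the boundary are due to Mischler \cite{Mi}.
\end{rem}

\section{The half-space problem}\label{s half}

\subsection{The spectral measure of the ground state and the main theorem}

Define a symmetric operator $S_0$ in the complexification of $\F$ by
\[
\dom(S_0)=H^1_c,\qquad (S_0f,g)=\int rf\bar g\,dx,\quad g\in\F .
\]

\begin{prop}\label{p S}
The closure $S$ of $S_0$ is self-adjoint.
\end{prop}

\begin{proof}
Let $S_0^*g=\pm ig$ and $f=|g|$. For $\chi$ as in Lemma \ref{l flux0} we have $\chi g\in H^1_c$, and $(S_0(\chi g),g)$ is real. Hence $\re(\chi g,g)=0$. This is the hypothesis of Lemma \ref{l flux0} with $m=-2\Gamma(g,\bar g)-2W|g|^2$. So $\|g\|=0$.
\end{proof}

In the critical case, let $d\Sigma$ be the spectral measure of $S$ corresponding to the unit vector $h\in\F$. If $\int|s|\,d\Sigma(s)<\infty$, we call
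\[
\varkappa:=\int_\R s\,d\Sigma(s)
\]
the \emph{generalized flux} of the ground state. Denote by $\N$ the space of solutions on $(0,\infty)$ with $P_+u_0=0$. The main result of the paper is the following.

\begin{thm}\label{t main}
Let $\tau=\infty$.
\begin{description}
\item[(i)] For every $\vp_+\in H_+$, problem \eqref{e eq}, \eqref{e bc} has a solution such that $2\E(u)+\|P_-u_0\|_H^2\le\|\vp_+\|_H^2$.
\item[(ii)] $\N\ne\{0\}$ if and only if
\begin{equation}\label{e crit}
\lf\ \text{is critical},\qquad\int_\R|s|\,d\Sigma(s)<\infty,\qquad\text{and}\qquad\varkappa<0 .
\end{equation}
\item[(iii)] Assume \eqref{e crit}. Then $\N$ is spanned by one function $U$ such that $0\le U\le h$ and $[U_0,h]=\varkappa$. For every solution $u$ there is $c\in\R$ with
\begin{equation}\label{e lim}
\lim_{T\to\infty}\frac1T\int_0^T\|u(t)-ch\|^2dt=0,
\end{equation}
and each pair $\{\vp_+,c\}\in H_+\oplus\R$ corresponds to exactly one solution.
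\item[(iv)] If $\lf$ is critical and $h\in H$, then $\int|s|\,d\Sigma<\infty$ and $\varkappa=[h,h]$.
\end{description}
\end{thm}

Statement (i) is contained in Lemma \ref{l ex}. In the subcritical case every solution belongs to $L^2(\R_+;\F)$, so $\N=\{0\}$ by Proposition \ref{p energy}. \emph{In the rest of this section $\lf$ is critical.} Note that $(f,1)=\int Wf\,dx$.

For a solution $u$, put $b(t)=[u(t),\eta]$ and $w=u-b$, and extend $u,b,w$ by zero to $t<0$. By \eqref{e weak} and \eqref{e poinc},
\begin{equation}\label{e bw}
b'=-\lf[u,\eta]\in L^2(\R_+),\qquad w\in L^2(\R;\F).
\end{equation}
In particular, $u(\cdot+s)-u\in L^2(\R;\F)$ for every $s\in\R$.

\subsection{Solutions with zero incoming data}

Relations \eqref{e bw} allow $b$ to oscillate or to grow. We show that this does not happen for $u\in\N$.

\begin{prop}\label{p lim}
Let $0\ne u\in\N$. Then $u_0\ne0$, and $b(t)$ has a finite nonzero limit $\beta$ as $t\to\infty$. Hence $\dim\N\le1$. If $\beta=1$, then $0\le u\le1$, $0\le u_0\le1$, and $ru_0\in L^1(\Omega)$.
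\end{prop}

\begin{proof}
If $u_0=0$, then $u-u(\cdot-1)$ is a solution in $L^2(\R_+;\F)$ with zero trace. It vanishes by Proposition \ref{p energy}, and so does $u$. Thus $u_0\ne0$.

\textbf{1)} For $\Phi\in C_c^\infty(\R\setminus\{0\})$, put
\[
\df(\Phi)=\int|r|\,\Phi(u_0)\,dx+\iint\Phi''(u)\,\Gamma(u)\,dx\,dt .
\]
Since $u_0\in H_-$, \eqref{e chain} shows that $\Pp\Phi(u)$ is a finite measure of total mass $-\df(\Phi)$. As a distribution on $\R\setminus\{0\}$,
\begin{equation}\label{e defect}
\df=\nu+e'' .
\end{equation}
Here $\nu$ is the image of $|r|dx$ under $u_0$, and $e$ is the image of the finite measure $\Gamma(u)\,dx\,dt$ under $u$.

Suppose that $\df$ vanishes on an open half-line $I\not\ni0$. Then $e$ is a nonnegative, concave, integrable function on $I$. So $e=0$ and $\nu=0$ on $I$. For $\Phi\in C_c^\infty(I)$ it follows that $\Phi(u)$ does not depend on $x$ and that $\Pp\Phi(u)=0$. Testing with $\theta\eta$, we get $\Phi(u)=0$. Thus
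\begin{equation}\label{e omit}
\df=0\ \text{on}\ I\quad\Longrightarrow\quad u\notin I\ \text{ and }\ u_0\notin I\ \text{ almost everywhere.}
\end{equation}
In particular, $\df\ne0$.

\textbf{2)} Let $s>0$ be a Lebesgue point of $t\mapsto u(t)\in\F$. Then $u^s=u(\cdot+s)$ satisfies \eqref{e weak} on $(0,\infty)$ with the trace $u(s)\in L^2_{\loc}(|r|dx)$. Put $z=\Phi(u)$ and $z^s=\Phi(u^s)$ for all $t\in\R$. The function $y=z^s-z$ is bounded, has finite energy, and satisfies $|y|\le C|u^s-u|$. So $y\in L^2(\R;\F)$.

We have $y^2=(z^s)^2+z^2-2zz^s$. Both $\Pp((z^s)^2)$ and $\Pp(z^2)$ have total mass $-\df(\Phi^2)$. The product $zz^s$ vanishes for $t<0$, and $\Pp(zz^s)$ is given by \eqref{e chain} with $n=2$. Therefore Lemma \ref{l flux} yields
\begin{multline}\label{e shift}
\df(\Phi^2)=\int|r|\,\Phi(u_0)\Phi(u(s))\,dx+\iint_{t>0}z^s\,\Phi''(u)\Gamma(u)\,dx\,dt\\
+\iint_{t>0}\bigl(z\,\Phi''(u^s)\Gamma(u^s)+2\Gamma(z,z^s)\bigr)dx\,dt .
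\end{multline}
The last integral tends to $0$ as $s\to\infty$, because $\int_s^\infty\lf[u]\,dt\to0$.

Let $t_n\to\infty$ and $b(t_n)\to\beta\in[-\infty,\infty]$. Choose Lebesgue points $s_n\in[t_n,t_n+1]$ with $\|w(s_n)\|\to0$. By \eqref{e bw}, both $\Phi(u(s_n))$ and $z^{s_n}$ tend to the constant $\Phi(\beta)$ locally in measure, where $\Phi(\pm\infty)=0$. So \eqref{e shift} gives $\df(\Phi^2)=\Phi(\beta)\df(\Phi)$. By polarization,
\[
2\df(\Phi\Psi)=\Phi(\beta)\df(\Psi)+\Psi(\beta)\df(\Phi).
\]
If $\beta\in\{0,\pm\infty\}$, the choice $\Psi=1$ on $\supp\Phi$ gives $\df=0$, which is impossible. Hence $\beta\in\R\setminus\{0\}$. The choice $\Psi=1$ on $\supp\Phi\cup\{\beta\}$ now shows that $\df(\Phi)=0$ whenever $\Phi(\beta)=0$. Thus $\df$ is a nonzero multiple of the Dirac measure at $\beta$. So $\beta$ does not depend on the sequence $t_n$, and $b(t)\to\beta$. The linear functional $u\mapsto\beta$ is injective on $\N$.

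\textbf{3)} Let $\beta=1$. Then \eqref{e omit} gives $0\le u,u_0\le1$. By \eqref{e defect}, $e$ is nonnegative and concave on $(0,1)$, and $\nu=-e''$ there. Hence $\int_{(0,1/2)}s\,d\nu(s)<\infty$. Together with $u_0\in H$, this gives $ru_0\in L^1$.
\end{proof}

\subsection{Necessity of the moment condition}

For $k\in L^2(\R)$, define $v_k\in L^2(\R;\F)$ by $\hat v_k(\xi)=\hat k(\xi)(1-i\xi S)^{-1}1$. Equivalently,
\[
v_k(t)=\int_0^\infty e^{-a}\,k(t+aS)1\,da .
\]
If $k\in H^1(\R)$, then $v=v_k$ belongs to $H^1(\R;\F)$ and satisfies $v-Sv_t=k$. That is,
\begin{equation}\label{e dual}
\lf[v,\phi]-[v_t,\phi]=\int W(k-v)\phi\,dx,\qquad\phi\in H^1_c .
\end{equation}

\begin{lem}\label{l max}
Let $k\in H^1(\R)$. Then $|v_k(t)|\le\|k\|_{L^\infty}$ for all $t$, and $\|v_k(\cdot,x)\|_{L^2(\R)}\le\|k\|_{L^2}$ for a.e.\ $x$.
\end{lem}

\begin{proof}
Let the domains $G_n\Subset\Omega$ increase to $\Omega$, and let $Q_n$ be the orthogonal projection of $\F$ onto $H^1_0(G_n)$. The bounded operators $S_n=Q_nSQ_n$ converge to $S$ on the core $H^1_c$, and so in the strong resolvent sense. Hence
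\[
v^n(t):=\int_0^\infty e^{-a}k(t+aS_n)Q_n1\,da\to v_k(t)\quad\text{in }\F .
\]
The function $v^n\in H^1(\R;H^1_0(G_n))$ satisfies \eqref{e dual} for $\phi\in H^1_0(G_n)$. Take $\phi=(v^n-\|k\|_{L^\infty})^+$ and integrate over $t\in\R$. We get $\int\lf[\phi]\,dt\le0$, so $\phi=0$. Applied to $\pm k$, this proves the first assertion.

For $g\in C_c^\infty(\R)$ we have $\int gv_k\,dt=v_{\tilde k}(0)$, where $\tilde k=\int g(t)k(\cdot+t)\,dt$. Since $|\tilde k|\le\|g\|_{L^2}\|k\|_{L^2}$, the second assertion follows from the first.
\end{proof}

\begin{prop}\label{p nec}
Let $u\in\N$ and $b(t)\to1$. Then $\int|s|\,d\Sigma<\infty$ and $\varkappa=\int ru_0\,dx<0$.
\end{prop}

\begin{proof}
For $k\in L^1\cap L^2$, put $y_k=k-v_k$ and
\begin{equation}\label{e I}
I(k)=\iint Wu\,y_k\,dx\,dt=\int_0^\infty b\,(y_k,1)\,dt+\iint_{t>0}Ww\,y_k\,dx\,dt .
\end{equation}
The last term is continuous with respect to $k\in L^2$. Since $b$ is bounded, the term before it does not exceed in modulus
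\begin{equation}\label{e L1}
C\int_\R\int_0^\infty e^{-a}\,\|k-k(\cdot+as)\|_{L^1}\,da\,d\Sigma(s).
\end{equation}

\textbf{1)} We claim that
\begin{equation}\label{e rec}
I(k)=\int ru_0\,v_k(0)\,dx,\qquad k\in C_c^\infty(\R).
\end{equation}
We first prove this equality for $\hat k\in C_c^\infty(\R\setminus\{0\})$. Then $v=v_k$ is an $\F$-valued Schwartz function. Take compactly supported Lipschitz functions $\chi_n$ such that $0\le\chi_n\le1$ and $\chi_n\to1$ in $\F$. Use $\chi_nv$ in \eqref{e weak} and $\chi_nu$ in \eqref{e dual}. This gives
\[
\iint\chi_nWu\,y_k+\iint\bigl(v\,\Gamma(u,\chi_n)-u\,\Gamma(v,\chi_n)\bigr)=\int ru_0\chi_nv(0)\,dx .
\]
By Lemma \ref{l max} and $|u|\le1$, the modulus of the second integral is at most
\[
\lf[\chi_n]^{1/2}\Bigl(\|k\|_{L^2}\,\E(u)^{1/2}+\int\|v(t)\|\,dt\Bigr)\to0 .
\]
Since $ru_0\in L^1$, the equality follows.

Now let $k\in C_c^\infty$. Choose an even real function $\varrho$ such that $\hat\varrho\in C_c^\infty$ and $\hat\varrho=1$ near $0$, and put $\varrho_N=N^{-1}\varrho(\cdot/N)$. The equality holds for $k*\varrho_{1/N}-k*\varrho_N$. As $N\to\infty$, we have $k*\varrho_{1/N}\to k$ in $L^1\cap L^\infty$ and $k*\varrho_N\to0$ in $L^2\cap L^\infty$. Expression \eqref{e L1} for $k*\varrho_N$ tends to $0$ by dominated convergence. With Lemma \ref{l max}, this proves \eqref{e rec}.

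Consequently, $|I(k)|\le\|ru_0\|_{L^1}$ when $k$ is the indicator of a bounded interval.

\textbf{2)} Put $g(t,s)=(\sgn s)\,e^{t/s}$ if $ts<0$, and $g(t,s)=0$ otherwise. In the spectral representation of $S$ in which the vector $1$ is the constant function $1\in L^2(d\Sigma)$,
\[
y_k(t,s)=g(t-t_2,s)-g(t-t_1,s)\quad\text{for}\quad k=\one_{(t_1,t_2)} .
\]
In particular, $|y_k|\le1$. Let
\[
m_\pm(T)=\int_{\pm s>0}|s|\,(1-e^{-T/|s|})\,d\Sigma(s).
\]
Take $k=\one_{(-T,0)}$. For $t>0$ we have $y_k\le0$, and $\iint_{t>0}|y_k|\,d\Sigma\,dt=m_-(T)$. Since $b(t)\ge1/2$ for large $t$, \eqref{e I} gives
\[
-I(k)\ge\tfrac12m_-(T)-C-C\,m_-(T)^{1/2}
\]
with $C$ independent of $T$. So $m_-$ is bounded.

Next take $k=\one_{(0,T)}$. On $\{t>0,\,s>0\}$ the function $y_k$ is nonnegative and has the integral $m_+(T)$. The integral of $|y_k|$ over $\{s<0\}$ is at most $2m_-(\infty)$. The same argument shows that $m_+$ is bounded. Thus $\int|s|\,d\Sigma<\infty$.

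\textbf{3)} Now $g\in L^1\cap L^2(dt\,d\Sigma)$, and its integral is $\varkappa$. The function
\[
K(a)=\iint Wu(t)\,\bigl(g(t-a,S)1\bigr)\,dx\,dt
\]
is bounded. Splitting $u=b+w$, we see that $K(a)\to\varkappa$ as $a\to+\infty$ and $K(a)\to0$ as $a\to-\infty$. For $k\in C_c^\infty$ we have $I(k)=-\int k'K\,da$. Take $k=\theta(\cdot/T)$ with $\theta(0)=1$, and let $T\to\infty$. Then $I(k)\to\varkappa$, while $v_k(0)$ is uniformly bounded and tends to $1$ in $\F$. So \eqref{e rec} gives $\varkappa=\int ru_0\,dx$. This number is negative, because $0\le u_0\in H_-$ and $u_0\ne0$.
\end{proof}

\subsection{Sufficiency and the limit at infinity}

\begin{proof}[Proof of Theorem \ref{t main}]
By Propositions \ref{p lim} and \ref{p nec}, $\N\ne\{0\}$ implies \eqref{e crit} and the description of $\N$ given in (iii).

\textbf{(ii)} Conversely, assume \eqref{e crit} and put $M=\int|s|\,d\Sigma$. Let
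\[
\psi(t)=e^{-|S|/t}1,\qquad\kappa(t)=(S\psi(t),1).
\]
By the spectral theorem, $\kappa(t)\to\varkappa$ and $(S\psi,\psi)\to\varkappa$ as $t\to\infty$, and
\begin{gather*}
\int_0^\infty\bigl(\|1-\psi\|^2+\|S\psi'\|^2+|\kappa'|\bigr)dt\le CM,\\
t|\kappa'(t)|\le M,\qquad\|S\psi(t)\|^2\le Mt .
\end{gather*}
Choose $t_1>0$ such that $\kappa(t)\le\varkappa/2$ for $t\ge t_1$. Put $Y=\psi/\kappa$ on $[t_1,\infty)$, and extend $Y$ affinely to $[0,t_1]$ with $Y(0)=\eta$. Then
\[
\E(Y)<\infty,\qquad SY'\in L^2(\R_+;\F),\qquad(SY(t),1)=1\quad\text{for all }t\ge0 .
\]
Define $f$ by $(f,\phi)=(SY',\phi)+\lf[Y,\phi]$, $\phi\in\F$. Then $f\in L^2(\R_+;\F)$ and $(f,1)=0$. The function $Y$ is a solution with the source $f$ and the trace $\eta$. Since $(SY,Y)\to1/\varkappa$,
\[
2\E(Y)=[\eta,\eta]+2\int_0^\infty(f,Y)\,dt-\frac1\varkappa .
\]
As $\varkappa<0$, $Y$ violates \eqref{e ineq}. So Lemma \ref{l ex} provides a different solution with the same source and the same incoming data. The difference is a nonzero element of $\N$.

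\textbf{(iii)} Let $u$ be any solution. By \eqref{e weak} and Proposition \ref{p S}, $\frac d{dt}(u,S\phi)=-\lf[u,\phi]$ on $(0,\infty)$ for all $\phi\in\dom(S)$. On $(t_1,\infty)$ the function $Y$ is continuously differentiable in the graph norm of $S$. Hence
\[
\frac d{dt}(u,SY)=(w,SY')-\lf[u,Y]\in L^1(t_1,\infty),
\]
and $(u,SY)=b+(w,SY)$ has a limit $c$. Since $|(w,SY)|^2\le Ct\|w\|^2$ and $w\in L^2(\R;\F)$, we get \eqref{e lim}. The solution $U$ has $c=1$, which proves the last assertion of (iii).

\textbf{(iv)} Here $r\in L^1(\Omega)$. For $k\in C_c^\infty$, the function $v=v_k(0)$ is bounded and belongs to $\dom(S)$. With $\chi_n$ as above, $(Sv,1)=\lim(v,S\chi_n)=\int rv\,dx$. That is,
\[
\int_\R s\int_0^\infty e^{-a}k(as)\,da\,d\Sigma(s)=\int r\,v_k(0)\,dx .
\]
Let $k\ge0$ increase to $\one_{(0,\infty)}$ or to $\one_{(-\infty,0)}$. By Lemma \ref{l max}, $\int|s|\,d\Sigma\le2\|r\|_{L^1}$. The choice $k=\theta(\cdot/T)$, $T\to\infty$, then gives $\varkappa=\int r\,dx$.
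\end{proof}

\begin{rem}
\textbf{(1)} The operator $S$ is a version of the operator of left-definite theory, which was applied to \eqref{e eq} by Beals \cite{Be}. For $d=1$, a related self-adjoint realization with arbitrary weights is used in \cite{EK}.

\textbf{(2)} The measure $e$, which distributes the energy over the levels of $u$, is borrowed from the kinetic formulation of conservation laws \cite{LPT}.

\textbf{(3)} For finite Markov chains, the role of the sign of the mean drift is known from Wiener--Hopf factorization \cite{BRW}. Theorem \ref{t main} identifies what replaces the mean drift when $rh^2$ is not integrable.
\end{rem}

\section{The Sturm--Liouville case}\label{s SL}

Let $d=1$. Choose $x_0\in\Omega$ such that $r\not\equiv0$ on each side of $x_0$, and put
\[
y=\int_{x_0}^x\frac{dx}{ph^2},\qquad R(y)=\int_{x_0}^xrh^2\,dx .
\]
In the variable $y$ the transformed form is $\int f'^2dy$. So $\lf$ is critical exactly when $y$ ranges over all of $\R$. In this case define, for $X\ne0$,
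\[
\overline R(X)=\frac1X\int_0^XR\,dy,\qquad
\omega(X)=\Bigl(\frac1X\int_0^X\bigl(R-\overline R(X)\bigr)^2dy\Bigr)^{1/2}.
\]

\begin{thm}\label{t SL}
Let $d=1$ and let $\lf$ be critical. Then $\int|s|\,d\Sigma<\infty$ if and only if
\begin{equation}\label{e dini}
\int_{|X|>1}\omega(X)\,\frac{dX}{|X|}<\infty .
\end{equation}
In this case the finite limits $\overline R(\pm\infty)$ exist, and $\varkappa=\overline R(+\infty)-\overline R(-\infty)$.

Thus uniqueness in the half-space problem fails exactly when \eqref{e dini} holds and $\overline R(+\infty)<\overline R(-\infty)$.
\end{thm}

\begin{proof}
We may assume that $\Omega=\R$, $p=1$, and $r=R'$. Then $\|f\|^2$ is equivalent to $\|f'\|_{L^2}^2+f(0)^2$. By the spectral theorem,
\[
\alpha(T):=\int\frac{s^2}{s^2+T^2}\,d\Sigma=\min_{f\in\dom(S)}\bigl(\|1-f\|^2+T^{-2}\|Sf\|^2\bigr).
\]
The condition $\int|s|\,d\Sigma<\infty$ is equivalent to $\int^\infty\alpha\,dT<\infty$.

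For $X>0$, put $\Theta(X)=X\omega(X)$ and $R_X=R-\overline R(X)$. The quantity $\Theta^2/X=\int_0^XR_X^2\,dy$ is nondecreasing and eventually positive. So $\Theta$ is eventually strictly increasing and tends to $\infty$. Let $X_+(T)$ be its inverse. Define $X_-(T)>0$ in the same way for the left half-line, and put $\gamma(T)=1/X_++1/X_-$. By Fubini's theorem, \eqref{e dini} is equivalent to $\int^\infty\gamma\,dT<\infty$.

\textbf{1)} Let $T$ be large and $X=X_+(T)\ge1$. Put $\zeta(y)=-\int_0^yR_X$ on $[0,X]$ and $\zeta=0$ elsewhere. Then $\zeta\in H^1_c$, $|\zeta|\le T$, and $\|\zeta\|\le CTX^{-1/2}$. For $f\in\dom(S)$, integration by parts gives
\[
(Sf,\zeta)=\int_0^X\bigl(R_X^2f-R_X\zeta f'\bigr)dy .
\]
Hence $|f(0)|\,T^2/X\le|(Sf,\zeta)|+2T^2X^{-1/2}\|f'\|_{L^2}$. Together with $|1-f(0)|\le C\|1-f\|$, this gives
\[
1\le CX^{1/2}\bigl(\|1-f\|+T^{-1}\|Sf\|\bigr).
\]
The same holds for $X_-$. So $\gamma\le C\alpha$, and \eqref{e dini} is necessary.

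\textbf{2)} Assume \eqref{e dini}. Differentiating $\Theta^2=X\int_0^XR^2-(\int_0^XR)^2$, we get
\[
(\Theta^2)'=X\bigl(R(X)-\overline R(X)\bigr)^2+X\omega^2\ge2\Theta\,|R(X)-\overline R(X)| .
\]
So $|\overline R{}'|\le\Theta'/X$ for large $X$. Since $\int^\infty d\Theta/X<\infty$, the limit $\overline R(+\infty)$ exists. The same is true for $\overline R(-\infty)$.

Let $\chi$ be the function that equals $1$ at $0$, vanishes outside $(-X_-,X_+)$, and is affine on $[-X_-,0]$ and $[0,X_+]$. For $g\in\F$ and $X=X_+$,
\[
\int_0^Xr\chi g\,dy=g(0)\overline R(X)-\int_0^XR_X\,\bigl(\chi\,(g-g(0))\bigr)'dy .
\]
The modulus of the last integral is at most $2TX^{-1/2}\|g'\|_{L^2}$. Adding the similar formula for the left half-line, we obtain
\begin{gather*}
(S\chi,1)=\overline R(X_+)-\overline R(-X_-),\\
\|S\chi\|\le C(1+T\gamma^{1/2}),\qquad\|1-\chi\|^2\le C\gamma .
\end{gather*}
So $\alpha\le C(\gamma+T^{-2})$, and $\int|s|\,d\Sigma<\infty$.

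Finally, the vector $\psi=\one_{[-T,T]}(S)1$ satisfies $\|1-\psi\|^2+T^{-2}\|S\psi\|^2\le2\alpha$. Therefore
\[
|(S\chi,1)-(S\psi,1)|=|(S\chi,1-\psi)+(\chi-1,S\psi)|\le C(1+T\gamma^{1/2})\,\alpha^{1/2}.
\]
The functions $\alpha$ and $\gamma$ are monotone and integrable at infinity, so both are $o(1/T)$. Hence the right side tends to $0$. It remains to note that $(S\psi,1)\to\varkappa$.
\end{proof}

\begin{cor}\label{c turn}
Let $d=1$ and let $r$ keep its sign near each endpoint of $\Omega$. Then uniqueness in the half-space problem fails if and only if $\lf$ is critical, $h\in H$, and $[h,h]<0$.
\end{cor}

\begin{proof}
The function $R$ is monotone near $\pm\infty$. If \eqref{e dini} holds, then $\overline R$ is bounded, hence $R$ is bounded and $h\in H$. Now apply Theorem \ref{t main} (ii), (iv).
\end{proof}

\begin{rem}
The function $\Theta^2$ is the determinant of the integrated Hamiltonian of the canonical system associated with $-f''=\la rf$. This determinant governs the imaginary part of the Weyl coefficient, see Reiffenstein \cite{Re}. The comparison of $\alpha$ with $\gamma$ is an estimate of the same kind.
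\end{rem}

\section{Operators with the singular critical point $0$}\label{s sing}

Let $r\ne0$ a.e. Let $L$ be the self-adjoint operator in $H$ generated by the closure of \eqref{e l}, and let $A=JL$. By \eqref{e poinc}, the form domain of $L$ is contained in $\F$. The point $0$ is an eigenvalue of $A$ exactly when $\lf$ is critical and $h\in H$.

In \cite[Theorem 5.3]{K09}, the point $0$ is shown to be a singular critical point for a class of operators $-r^{-1}d^2/dx^2$ on $\R$ with $r\in L^1(\R)$ and $\int r\,dx=0$. For all of them $h$ is constant and $\varkappa=0$. So \emph{problem \eqref{e eq}, \eqref{e bc} for these operators has exactly one solution for every $\tau\le\infty$}. More generally, by Corollary \ref{c turn}, a singular critical point has no effect on the number of solutions if there are finitely many turning points. With infinitely many turning points a new effect appears.

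If $\rho(A)\ne\emptyset$, then $\sigma(A)\subset\R$ and $A$ has a $J$-orthogonal spectral function $E_A(\cdot)$, which is recovered from the resolvent by the Stieltjes inversion formula \cite{La}. Let $\mathcal L_-$ be the linear span of the subspaces $E_A(\Delta)H$ over all compact intervals $\Delta\subset(-\infty,0)$. When $\ker A=\{0\}$, \emph{half-range completeness} on the negative side means that $P_-\mathcal L_-$ is dense in $H_-$. It holds if $A$ is similar to a self-adjoint operator, see \cite[Section 2.2]{K08}.

\begin{thm}\label{t hr}
Assume \eqref{e crit}, $h\notin H$, and $\rho(A)\ne\emptyset$. Then $\ker A=\{0\}$, the point $0$ is a singular critical point of $A$, and $P_-\mathcal L_-$ is not dense in $H_-$.
\end{thm}

\begin{proof}
The kernel is trivial since $h\notin H$. For $\re\la>0$, the Laplace transform $\widetilde U(\la)=\int_0^\infty e^{-\la t}U\,dt\in\F$ satisfies
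\[
\lf[\widetilde U,\phi]+\la[\widetilde U,\phi]=[U_0,\phi]\quad\text{for real }\phi\in H^1_c .
\]
For nonreal $\la$, the function $(A+\la)^{-1}U_0\in\F$ satisfies the same equation. By Proposition \ref{p S}, their difference $g$ belongs to $\dom(S)$, and $\lf[g]+\la(Sg,g)=0$. Hence $\lf[g]=0$, and then the equation gives $rg=0$. Thus
\[
(A+\la)^{-1}U_0=\widetilde U(\la),\qquad\re\la>0,\ \la\notin\R .
\]
So the functions $z\mapsto[(A-z)^{-1}U_0,\phi]$ continue holomorphically across $(-\infty,0)$. Therefore $E_A(\Delta)U_0=0$ for compact $\Delta\subset(-\infty,0)$, and $U_0$ is $J$-orthogonal to $\mathcal L_-$. Since $0\ne U_0\in H_-$, the set $P_-\mathcal L_-$ is not dense in $H_-$.

Suppose that $0$ is not a singular critical point. Then the part of $A$ in $E_A([-1,1])H$ is similar to an injective self-adjoint operator \cite{La}. So $\la(A+\la)^{-1}\to0$ strongly as $\la\to0$ along the ray $\arg\la=\pi/4$. But \eqref{e bw} and $b(t)\to1$ imply that $\la\widetilde U(\la)\to1$ in $\F$, a contradiction.
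\end{proof}

\begin{ex}
The assumptions of Theorem \ref{t hr} hold for the operator
\[
A=-\sgn(\sin|x|)\Bigl(-\frac{d^2}{dx^2}+\frac{3x^2-2}{4(1+x^2)^2}\Bigr)\quad\text{in }L^2(\R).
\]
We check them in the original variables. Up to normalization, $h=(1+x^2)^{-1/4}$, so $h\notin L^2(\R)$. Also $\lf[f]=\|\mathcal Df\|_H^2$, where $\mathcal Df=h(f/h)'$. The variable $|y|$ is comparable with $x^2$ at infinity, so $\lf$ is critical. By the alternating series test, $\int_0^\infty rh^2dx$ converges and is negative. The remainder of this integral is $O(|x|^{-1})=O(|y|^{-1/2})$. Hence $\omega(X)^2=O(|X|^{-1}\log|X|)$, and \eqref{e crit} follows from Theorem \ref{t SL}.

Let $(A\pm i)f=g$. Then $\lf[f]=\re(Jg,f)_H\le\|f\|_H\|g\|_H$. The weight $r$ is constant on $I_n=(n\pi,(n+1)\pi)$. Testing the equation with $\phi_n=\one_{I_n}\sin^2x$, we get
\[
\Bigl|\int f\phi_n\,dx\Bigr|\le C\bigl(\|\mathcal Df\|_{L^2(I_n)}+\|g\|_{L^2(I_n)}\bigr).
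\]
Since $h'/h$ is bounded, the Poincar\'e inequality for $f/h$ gives the same bound for $\|f\|_{L^2(I_n)}$, uniformly in $n$. Summation yields $\|f\|_H^2\le C(\|f\|_H\|g\|_H+\|g\|_H^2)$. So $A\pm i$ are bounded below. As $A^*=JAJ$, we conclude that $\pm i\in\rho(A)$.
\end{ex}

\section{Discussion}

A strong solution in the sense of \cite{K08} is bounded and continuous in $H$ and satisfies $\frac d{dt}[u,u]=-2\lf[u]$. So it is a solution in the sense of Definition \ref{d sol}, and our uniqueness statements apply to it. The solutions constructed here attain their traces in the weak sense \eqref{e weak}. We do not claim that they are continuous or bounded in the norm of $H$.

When the critical points are regular, the correct setting of the half-space problem can be read off from the root subspace of $A$ at $0$. Corollary \ref{c turn} shows that this rule survives at a singular critical point if there are finitely many turning points. The last example shows that it is false in general: the root subspace is trivial, and yet one parameter has to be prescribed at infinity. The rule that holds in all cases is \eqref{e crit}.

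The maximum principle and the chain rule are used throughout. The arguments therefore do not cover systems or expressions of higher order.

\appendix
\section{Appendix: The energy space of a nonnegative form}

We recall standard facts, see \cite{Ag,PT}. By the Allegretto--Piepenbrink theorem, \eqref{e l} implies that $\ell h=0$ has a continuous positive solution $h\in H^1_{\loc}(\Omega)$. Multiplication by $h$ maps $H^1_c$ onto itself, and
\[
\lf[hf]=\int h^2\,\Gamma(f)\,dx .
\]
Assume that this substitution has been made, so that $h=1$.

The Poincar\'e inequality shows that $\F$ is continuously embedded in $H^1_{\loc}$. The Sobolev inequality gives $H^1_{\loc}\subset L^2_{\loc}(|r|dx)$. A sequence that is bounded in $\F$ and converges in $L^2_{\loc}$ converges weakly in $\F$. Hence $\F$ is stable under composition with Lipschitz functions that vanish at $0$.

If $\lf$ is critical, there are $f_n\in C_c^\infty$ with $\lf[f_n]\to0$ and $\int Wf_n^2dx=1$. After changes of sign, $f_n\to1$ in $\F$. The functions $\chi_n=\min\{f_n^+,1\}$ also tend to $1$ in $\F$. Truncation and multiplication by $\chi_n$ then show that $\F$ consists of all $f\in H^1_{\loc}$ with $\int\Gamma(f)\,dx<\infty$. In this case the positive solution $h$ spans the null space of $\lf$ in $\F$, and so it is unique up to a factor.

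\end{document}
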